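# A short proof of the edge limit theorem for multicritical Schur measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betea, Bouttier and Walsh showed that the rescaled first part of a multicritical random partition converges to a higher-order Tracy–Widom law. We give a short, self-contained proof, starting from the Jacobi–Trudi formula. The distribution of the first part is computed from an increasing sequence of orthogonal projections. Its limit then follows from one second-order Taylor estimate. We use no fermions, no theorem on determinantal processes, no double contour integrals and no trace-class theory.

## 1. Statements

Let $a_1,a_2,\dots$ be real numbers, finitely many of them nonzero, and let $\theta>0$. Put
$$V(z)=\theta\sum_{r\ge1}\frac{a_r}{r}z^r,\qquad e^{V(z)}=\sum_{k\in\mathbb Z}h_kz^k,$$
so that $h_k=0$ for $k<0$. For a partition $\lambda$ with at most $N$ parts, let $s_\lambda=\det(h_{\lambda_i-i+j})_{i,j\le N}$. The *Schur measure* with parameters $\theta_r=\theta_r'=\theta a_r$ is
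$$\mathbb P(\lambda)=s_\lambda^2/Z,\qquad Z=\sum_\lambda s_\lambda^2=\exp\Big(\theta^2\sum_r a_r^2/r\Big).$$
We write $\lambda'$ for the conjugate partition, so $\lambda_1'$ is the number of parts of $\lambda$.

For a kernel $K$ on a measure space $X$, the Fredholm determinant is the series
$$\det(1-K)_X=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{X^m}\det\big(K(x_i,x_j)\big)_{i,j\le m}\,dx_1\cdots dx_m .$$
Sets of integers carry counting measure. For $n\ge1$, define
$$\operatorname{Ai}_{2n+1}(x)=\frac1{2\pi i}\int_{1+i\mathbb R}\exp\Big(\frac{(-1)^{n-1}\zeta^{2n+1}}{2n+1}-x\zeta\Big)d\zeta ,$$
$$\mathcal A_{2n+1}(x,y)=\int_0^\infty \operatorname{Ai}_{2n+1}(x+u)\operatorname{Ai}_{2n+1}(y+u)\,du,\qquad F_{2n+1}(s)=\det(1-\mathcal A_{2n+1})_{(s,\infty)} .$$
By Cauchy's theorem, any line $\operatorname{Re}\zeta=\delta>0$ gives the same function. The law $F_3$ is the Tracy–Widom GUE distribution. The higher-order laws were studied in [13, 9].

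**Theorem 1.** *Let $\sigma(\phi)=2\sum_r a_r\cos r\phi$. Suppose that, for an integer $n\ge1$, a real $b$ and some $d>0$,*
$$\sigma(\phi)=b-d\phi^{2n}+O(\phi^{2n+2})\ \text{ as }\phi\to0,\qquad \sigma(\phi)<b\ \text{ for }0<|\phi|\le\pi. \tag{H}$$
*Then for every real $s$,*
$$\lim_{\theta\to\infty}\mathbb P\Big[\frac{\lambda_1-b\theta}{(d\theta)^{1/(2n+1)}}<s\Big]=F_{2n+1}(s). \tag{1}$$
*The same holds with $\le s$ in place of $<s$.*

From this we deduce the two main theorems of [1].

**Theorem 2** ([1, Theorems 1 and 2]). *Let $n\ge1$.*

*(a) Let $a_r=(-1)^{r+1}\frac{(n-1)!\,(n+1)!}{(n-r)!\,(n+r)!}$ for $1\le r\le n$, and let all other coefficients vanish. Then (1) holds with*
$$b=\frac{n+1}{n},\qquad d=\binom{2n}{n-1}^{-1}.$$
*Moreover $\mathbb P\big[(\lambda_1'-\tilde b\theta)/(\tilde d\theta)^{1/3}<s\big]\to F_3(s)$, where*
$$\tilde b=\frac{n+1}{n}\Big(\frac{(2n)!!}{(2n-1)!!}-1\Big),\qquad \tilde d=2^{2n-2}\,n\binom{2n}{n-1}^{-1}.$$

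*(b) Let $a_{2r-1}=(-1)^{r+1}\frac{(n-1)!\,n!}{(2r-1)(n-r)!\,(n+r-1)!}$ for $1\le r\le n$, and let all other coefficients vanish. Then $\mathbb P$ is invariant under conjugation, and (1) holds for both $\lambda_1$ and $\lambda_1'$ with*
$$b=\frac{2^{4n-1}}{n}\binom{2n}{n}^{-2},\qquad d=\frac{(2n-2)!!}{(2n-1)!!}.$$

The two theorems in [1] print the reciprocals of these values of $d$. This is a misprint, as explained in Remark 1.

## 2. Previous proofs, and what is new

For the poissonized Plancherel measure, (1) is the theorem of Baik, Deift and Johansson [4]. It was reproved using Bessel function asymptotics in [8, 11].

For general $n$, a proof is sketched in [1, §5]. The complete proof is in [2], for any $\sigma$ satisfying (H) that decreases on $[0,\pi]$. Theorem 1 contains that result. Walsh [20] studies non-monotone $\sigma$. The argument of [1, 2] has three stages:

1. Okounkov's theorem [16], obtained with free fermions, shows that the Schur measure is determinantal and gives its kernel as a double contour integral.
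2. A saddle-point analysis of this integral gives the limit of the kernel.
3. Further decay estimates give the limit of the Fredholm determinant.

Kimura and Zahabi [12] independently found the limit by formally rescaling a difference equation for the coefficients $J_k$ defined below. Aida and Kimura [3] recently made the passage through $J_k$ rigorous for the correlation functions of the shifted Schur measure. Both papers start from a kernel obtained with fermions.

What is new here is the proof, which is simpler in two ways.

* **Stage 1 becomes a monotone limit of projections (Lemma 4).** With at most $N$ parts, the Cauchy–Binet formula expresses the law of $\lambda_1$ through an orthogonal projection of rank $N$. These projections increase with $N$, so we never have to compute them, and the limiting subspace has an evident orthonormal basis. The resulting formula is known [16, 7]. Its other standard proofs, such as [5] and [6, §5], allow $\theta_r\ne\theta'_r$ but require explicit inversion of a matrix or operator.
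* **Stages 2 and 3 become one estimate in one variable (Lemma 5).** A single inequality holds on the whole contour, so there is no division into a central part and tails. The resulting estimate is uniform over all $k\in\mathbb Z$, so it gives convergence and decay together.

Several ingredients are borrowed. Applying Cauchy–Binet to Jacobi–Trudi minors is Gessel's idea [10]. The subspace in Lemma 4 is familiar from the Sato–Segal–Wilson Grassmannian [17], and the link between squared minors and projections is standard [14]. Passing to the limit in a factor of the kernel, viewed as a step function, is done for $n=1$ in [19] and [18, Appendix A]. Contours at distance of order $\theta^{-1/(2n+1)}$ from the unit circle are used in [1, 2]. The first inequality in (6) also appears in [3].

## 3. Proof of Theorem 1

We use the following standard observation twice.

**Lemma 3.** *Let $K_\nu$ be positive semidefinite kernels on $X$ converging pointwise to $K$. Suppose that $K_\nu(x,x)\le\rho(x)$ with $\rho$ integrable. Then $\det(1-K_\nu)_X\to\det(1-K)_X$.*

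*Proof.* Hadamard's inequality gives $0\le\det(K_\nu(x_i,x_j))\le\prod_i\rho(x_i)$, and $\sum_m(\int\rho)^m/m!<\infty$. Apply dominated convergence. ∎

### The exact formula

Define real numbers $J_k$ by
$$J(z)=e^{V(z)-V(1/z)}=\sum_{k\in\mathbb Z}J_kz^k\qquad(z\ne0).$$
Since $V$ has real coefficients, $|J|=1$ on the unit circle.

**Lemma 4.** *For every integer $\ell$,*
$$\mathbb P(\lambda_1\le\ell)=\det(1-K)_{\{\ell,\ell+1,\dots\}},\qquad K(j,k)=\sum_{m\ge1}J_{j+m}J_{k+m}.$$

*Proof.* Identify each function in $L^2$ of the unit circle with its sequence of Fourier coefficients. Let
$$W_N=e^{V(z)}\operatorname{span}(z^{-1},\dots,z^{-N}).$$
The basis vectors $z^{-j}e^{V(z)}$ are the columns of the matrix $M=(h_{k+j})_{k\in\mathbb Z,\,1\le j\le N}$. The rows with $k<-N$ vanish. A choice of rows $k_1>\dots>k_N\ge-N$ corresponds, through $k_i=\lambda_i-i$, to a partition with at most $N$ parts. The minor on these rows is $s_\lambda$.

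Orthonormalize the columns of $M$ to get a real matrix $E$. This multiplies all $N\times N$ minors by the same constant. By Cauchy–Binet, which extends to square-summable columns by truncation, the squares of these minors now sum to $\det(E^TE)=1$. They are therefore the probabilities $\mathbb P(\lambda\mid\lambda_1'\le N)$.

Split $E$ into $E_-$, with rows $k<\ell$, and $E_+$, with rows $k\ge\ell$. The condition $\lambda_1\le\ell$ means that all chosen rows lie in $E_-$. Let $K_N=EE^T$, the orthogonal projection onto $W_N$. Then
$$\mathbb P(\lambda_1\le\ell\mid\lambda'_1\le N)=\det(E_-^TE_-)=\det(I-E_+^TE_+)=\det(1-K_N)_{\{\ell,\ell+1,\dots\}}. \tag{2}$$
The last equality holds because the principal $m\times m$ minors of $E_+^TE_+$ and of $E_+E_+^T$ have the same sum. Indeed, by Cauchy–Binet, each sum equals the sum of the squares of all $m\times m$ minors of $E_+$.

Now let $N\to\infty$. The spaces $W_N$ increase, and their union is dense in $W=e^{V(z)}H$, where $H$ is the closed span of $z^{-1},z^{-2},\dots$. Multiplication by either of $e^{\pm V(1/z)}$ maps $H$ into itself, so $e^{-V(1/z)}H=H$. Hence
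$$W=JH.$$
As $|J|=1$, the functions $z^{-m}J(z)$ with $m\ge1$ form an orthonormal basis of $W$. So $K$ is the matrix of the orthogonal projection onto $W$.

It follows that $K_N\to K$ entrywise and $K_N(k,k)\le K(k,k)$. Cauchy's estimate on $|z|=2$ gives $J_k=O(2^{-k})$, so $\sum_{k\ge\ell}K(k,k)<\infty$. Lemma 3 now lets us pass to the limit in (2). ∎

### The estimate

Assume (H), write $\operatorname{Ai}=\operatorname{Ai}_{2n+1}$, and put
$$\varepsilon=(d\theta)^{-1/(2n+1)},\qquad x_k=\varepsilon(k-b\theta).$$
Take $\theta$ large enough that $\varepsilon\le1$. Substituting $\zeta=-i(t+i)$ in the definition of $\operatorname{Ai}$ gives
$$\operatorname{Ai}(x)=\frac{e^{-x}}{2\pi}\int_{\mathbb R}g(t)e^{ixt}\,dt,\qquad g(t)=\exp\frac{i(t+i)^{2n+1}}{2n+1}. \tag{3}$$
The function $g$ is integrable, because $\log|g(t)|$ is a polynomial with leading term $-t^{2n}$. So $\operatorname{Ai}$ is continuous and $e^x\operatorname{Ai}(x)$ is bounded.

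**Lemma 5.** *As $\theta\to\infty$,*
$$\sup_{k\in\mathbb Z}\ e^{x_k}\,\big|\varepsilon^{-1}J_k-\operatorname{Ai}(x_k)\big|\longrightarrow0. \tag{4}$$

*Proof.* Consider the entire function
$$\Phi(w)=\theta\int_0^{\varepsilon w}\big(b-\sigma(\phi)\big)\,d\phi .$$
We have $J(e^{-i\phi})=\exp\big(-i\theta\int_0^\phi\sigma\big)$. So for $z=e^{-i\varepsilon w}$,
$$J(z)z^{-k}=e^{i\Phi(w)+ix_kw}.$$
The coefficient $J_k$ is the mean of this function over the circle $|z|=e^\varepsilon$, that is, over $w=t+i$ with $|t|\le\pi/\varepsilon$. Thus
$$\varepsilon^{-1}J_k=\frac{e^{-x_k}}{2\pi}\int_{\mathbb R}g_\theta(t)e^{ix_kt}\,dt,\qquad g_\theta(t)=e^{i\Phi(t+i)}\,\mathbf 1_{|t|\le\pi/\varepsilon}. \tag{5}$$
By (3) and (5), it suffices to show that $g_\theta\to g$ in $L^1(\mathbb R)$.

Since $d\theta\varepsilon^{2n+1}=1$, (H) gives $\Phi(w)\to w^{2n+1}/(2n+1)$ for each complex $w$. So $g_\theta\to g$ pointwise, and we only need an integrable majorant.

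By (H), the function $(b-\sigma(\phi))/\phi^{2n}$ is continuous and positive on $[-\pi,\pi]$. The function $\sigma'(\phi)/\phi^{2n-1}$ is entire, hence bounded on the disc $|\phi|\le\pi+1$. Also
$$\Phi'(w)=\theta\varepsilon\big(b-\sigma(\varepsilon w)\big),\qquad \Phi''(w)=-\theta\varepsilon^2\sigma'(\varepsilon w).$$
So there are constants $c,C>0$, independent of $\theta$, such that
$$\Phi'(t)\ge c\,t^{2n},\qquad|\Phi''(t+iy)|\le C|t+i|^{2n-1}\qquad(|t|\le\pi/\varepsilon,\ 0\le y\le1). \tag{6}$$
Taylor's formula now gives $|\Phi(t+i)-\Phi(t)-i\Phi'(t)|\le C|t+i|^{2n-1}$. Since $\Phi$ is real on the real axis,
$$|g_\theta(t)|\le\exp\big(-c\,t^{2n}+C|t+i|^{2n-1}\big)\qquad(t\in\mathbb R).$$
The right side is integrable and does not depend on $\theta$. ∎

### Conclusion

Let $\ell$ be the largest integer with $x_\ell<s$, or with $x_\ell\le s$ for the non-strict version. The probability in (1) is then $\mathbb P(\lambda_1\le\ell)$. For $x,u>0$, set
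$$A_\theta(x,u)=\varepsilon^{-1}J_k,\qquad\text{where } k=\ell+1+\lfloor x/\varepsilon\rfloor+\lfloor u/\varepsilon\rfloor .$$
Here $|x_k-(s+x+u)|\le2\varepsilon$. So Lemma 5 gives, for large $\theta$ and a constant $C_s$ independent of $\theta$,
$$A_\theta(x,u)\to\operatorname{Ai}(s+x+u),\qquad|A_\theta(x,u)|\le C_se^{-x-u}. \tag{7}$$
Consider the positive semidefinite kernel
$$L_\theta(x,y)=\int_0^\infty A_\theta(x,u)A_\theta(y,u)\,du=\varepsilon^{-1}K\big(\ell+\lfloor x/\varepsilon\rfloor,\ \ell+\lfloor y/\varepsilon\rfloor\big).$$
It is constant on squares of side $\varepsilon$, and its Fredholm series on $(0,\infty)$ agrees term by term with the series in Lemma 4. By (7) and dominated convergence, $L_\theta(x,y)\to\mathcal A_{2n+1}(s+x,s+y)$. Also $L_\theta(x,x)\le C_s^2e^{-2x}$. Lemma 3 therefore gives
$$\mathbb P(\lambda_1\le\ell)=\det(1-L_\theta)_{(0,\infty)}\longrightarrow F_{2n+1}(s).$$
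This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The classical involution $\omega$ on symmetric functions sends $s_\lambda$ to $s_{\lambda'}$ and the power sum $p_r$ to $(-1)^{r-1}p_r$ [15, §§I.2–I.3]. So $\lambda'$ follows the Schur measure with coefficients $(-1)^{r-1}a_r$. This replaces $\sigma(\phi)$ by
$$\tilde\sigma(\phi)=-\sigma(\phi+\pi).$$
It remains to check (H) in each case.

**(a)** Put $B=\binom{2n}{n-1}$, so that $a_r=(-1)^{r+1}\binom{2n}{n-r}/B$. The binomial theorem gives
$$\big(2\sin\tfrac\phi2\big)^{2n}=\binom{2n}{n}+2\sum_{r=1}^n(-1)^r\binom{2n}{n-r}\cos r\phi .$$
Since $\binom{2n}{n}/B=(n+1)/n$, we obtain
$$\sigma(\phi)=\frac{n+1}{n}-\frac1B\big(2\sin\tfrac\phi2\big)^{2n},\qquad\tilde\sigma(\phi)=\frac{4^n}{B}\cos^{2n}\tfrac\phi2-\frac{n+1}{n}.$$
Both functions are even and strictly decreasing on $[0,\pi]$. The first satisfies (H) with $b=(n+1)/n$ and $d=1/B$.

Because $\cos^{2n}(\phi/2)=1-n\phi^2/4+O(\phi^4)$, the second satisfies (H) with $1$ in place of $n$, and with constants
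$$\tilde b=\frac{4^n}{B}-\frac{n+1}{n},\qquad\tilde d=\frac{4^{n-1}n}{B}.$$
These are the stated values, since $4^n/\binom{2n}{n}=(2n)!!/(2n-1)!!$.

**(b)** Only odd indices occur, so $\mathbb P$ is invariant under conjugation. We have
$$(2r-1)a_{2r-1}=(-1)^{r+1}\binom{2n-1}{n-r}\Big/\binom{2n-1}{n-1}.$$
The binomial theorem and Wallis's integral give
$$(2\sin\phi)^{2n-1}=2\sum_{r=1}^n(-1)^{r+1}\binom{2n-1}{n-r}\sin(2r-1)\phi,$$
$$I_n:=\int_0^{\pi/2}\sin^{2n-1}\phi\,d\phi=\frac{(2n-2)!!}{(2n-1)!!}=\frac{4^n}{2n}\binom{2n}{n}^{-1}.$$
Hence
$$\sigma'(\phi)=-\binom{2n-1}{n-1}^{-1}(2\sin\phi)^{2n-1}=-2nI_n\sin^{2n-1}\phi .$$
So $\sigma$ is strictly decreasing on $[0,\pi]$, and (H) holds with $d=I_n$. Finally $\sigma(\pi/2)=0$, so
$$b=\sigma(0)=2nI_n^2=\frac{2^{4n-1}}{n}\binom{2n}{n}^{-2}.$$
This proves Theorem 2. ∎

## 5. Two remarks

**Remark 1 (the constant $d$).** The remark after Theorem 2 in [1] states that $2\sum_r r^{2n}a_r=(-1)^{n+1}(2n)!\,d$. This is also the general definition of $d$ in [2], and it agrees with (H). For $n=2$ it gives $d=1/4$ in case (a) and $d=2/3$ in case (b), whereas the theorems in [1] print $4$ and $3/2$.

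The correction is necessary for every $n\ge2$. By Theorem 1, using $1/d$ in place of $d$ gives the limit $F_{2n+1}(\kappa s)$, where $\kappa=d^{-2/(2n+1)}>1$. A continuous function invariant under $s\mapsto\kappa s$ is constant. Since $F_{2n+1}$ is a continuous distribution function [9], this limit is not $F_{2n+1}$.

**Remark 2 (the exact identities in [1]).** The closing summary of [1] also writes the distribution function as a Fredholm determinant, a Toeplitz determinant and a unitary integral. The first is Lemma 4: expanding $1/(z-w)$ in the double integral of [1] gives our $K$, with indices shifted by $\frac12$. For the second, Cauchy–Binet applied to $M$ gives Gessel's identity
$$Z\,\mathbb P(\lambda_1'\le N)=\det(M^TM),$$
and $M^TM$ is the $N\times N$ Toeplitz matrix with symbol $|e^{V(z)}|^2=e^{V(z)+V(1/z)}$. By Heine's identity, its determinant is the Haar average of $\exp\operatorname{tr}\big(V(U)+V(U^*)\big)$ over the unitary group $\mathcal U(N)$.
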